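\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\F{\mathcal F}
\def\CL{\mathcal C}

\begin{document}

\title{Which maps to $S^2$ are leafwise branched covers?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a co-oriented foliation of a closed oriented 3-manifold $M$, other than a
fibration. A map $M\to S^2$ is homotopic to a leafwise branched cover if and only if its
degree is positive on every invariant transverse measure and at least $2$ on every closed
leaf. Every framed total transversal meeting each closed leaf at least twice is a fiber of
such a cover. For fibrations the same holds from degree $3$ on.
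\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\F$ be a co-oriented codimension one foliation of a closed, connected, oriented
3-manifold $M$. We assume, as one may after an isotopy
\cite{Calegari_smooth,Kazez_Roberts}, that the leaves are smooth and vary continuously in
the smooth topology. A {\em leafwise branched cover} is a continuous map
$\phi:M\to S^2=\C\cup\infty$, with continuous leafwise derivatives of all orders, which is an
orientation-preserving branched cover on each leaf. It is {\em generic} if its branch points
are simple. A {\em total transversal} is a link, positively transverse to $\F$, that meets
every leaf; $\F$ is {\em taut} if it has one.

Calegari \cite{Calegari} proved that $\F$ is taut if and only if it admits a leafwise
branched cover, and asked which Euler classes such covers realize. We answer this by
determining which homotopy classes they realize.

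For $f:M\to S^2$, let $a(f)\in H_1(M;\Z)$ be the class of a regular fiber. By Pontryagin
\cite{Pontryagin} every class arises, and two maps with the same $a$ differ, up to homotopy,
by twisting the framing of a fiber. An invariant transverse measure $\mu$ (always nonzero)
has a class in $H_2(M;\R)$, hence an intersection number $a(f)\cdot\mu$. For a closed leaf
$R$, the number $a(f)\cdot R$ is the degree of $f$ on $R$. We call $\F$ a {\em fibration} if
all its leaves are closed.

\begin{theorem}[Homotopy classes]\label{homotopy}
Let $f:M\to S^2$ be a map, and put $a=a(f)$.
\begin{enumerate}
\item If $\F$ is not a fibration, then $f$ is homotopic to a leafwise branched cover if and
only if $a\cdot\mu>0$ for every invariant transverse measure $\mu$, and $a\cdot R\ge 2$ for
every closed leaf $R$.
\item If $\F$ is a fibration with fiber $R$, then $f$ is homotopic to a leafwise branched
cover if and only if $a\cdot R\ge 3$; or $R$ is a sphere and $a\cdot R\ge 1$; or $f$ is
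homotopic to the projection to $S^2$ of a fiber-preserving double cover
$M\to S^2\times S^1$ branched along a closed braid.
\end{enumerate}
\end{theorem}

One can also prescribe the fiber itself.

\begin{theorem}[Prescribed poles]\label{poles}
Let $Y$ be a smooth total transversal with a framing. Suppose $Y$ meets each closed leaf at
least twice, and at least three times if $\F$ is a fibration. Then there is a leafwise
branched cover $\phi$ with $\phi^{-1}(\infty)=Y$, whose poles are simple and induce the given
framing.
\end{theorem}

The maps we construct are generic, and smooth if $\F$ is. Taking $a=3[Y]$ in
Theorem~\ref{homotopy} recovers the existence statement of \cite{Calegari}.

\begin{proof}[Proof that the conditions of Theorem~\ref{homotopy} are necessary]
Let $\phi$ be a leafwise branched cover, and $\omega$ an area form on $S^2$ of total area
$1$. Then $a(\phi)\cdot\mu$ is the integral of $\phi^*\omega$ against $\mu$, which is
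positive. A closed leaf of degree $1$ is a sphere, and then $\F$ is a fibration by Reeb
stability. Finally, if $\F$ is given by a fibration $\pi:M\to S^1$ and $\phi$ has degree $2$
on the fibers, then $(\phi,\pi)$ is a double cover as in (2).
\end{proof}

Leafwise branched covers were first obtained analytically: by Ghys \cite{Ghys} for
hyperbolic leaves, by Deroin \cite{Deroin} for leaves of any conformal type, and by
Ibort--Mart\'\i nez Torres \cite{IM} through approximately holomorphic sections. These
methods fix a leafwise complex structure and pass to a large power of a line bundle. With a
fixed complex structure Theorem~\ref{homotopy} would be false, since a general Riemann
surface of large genus has no nonconstant meromorphic function of small degree. The Belyi
constructions of \cite{Calegari} give explicit classes, whose degree on a closed leaf again
grows with the genus. We compare with them in \S~\ref{euler}.

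Our proof starts with a map that has too many poles, and throws most of them away. On a
single leaf, the poles deep inside a connected set of sheets can be removed, whatever the
genus (\S~\ref{surfaces}). Where there is an invariant measure, the leaves can be tiled so
that nearly all poles are deep. Elsewhere the holonomy shrinks intervals, and the surplus
poles can be packed into any total transversal (\S~\ref{dynamics}). The resulting map is
discontinuous across finitely many leaves, and we repair it by deforming branched covers of
surfaces (\S~\ref{proofs}).

\section{Examples}\label{examples}

\subsection{No invariant measures}

If $\F$ has no invariant transverse measure, then every map $M\to S^2$ is homotopic to a
leafwise branched cover, even the constant map. This applies to every taut foliation of a
rational homology sphere, since an invariant measure has positive intersection with a total
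transversal. On an integral homology sphere, all Hopf invariants occur.

\subsection{Surface bundles}

Degree $2$ really is exceptional for fibrations. A leafwise double cover determines an
involution $\iota$ of $M$, hyperelliptic on each fiber, with $\iota_*a=a$. So the monodromy
commutes up to isotopy with a hyperelliptic involution, which in general it does not when the
genus is at least $3$ (\cite{Calegari}, \S~5.1). Even on $R\times S^1$, with $R$ of genus at
least $2$, the involution fixes $[S^1]$ and acts by $-1$ on $H_1(R)$, so only $a=2[S^1]$
occurs.

Now change this product foliation between two nearby fibers, so that the leaves there spiral
from one fiber to the other. By Theorem~\ref{homotopy}(1), every class in $2[S^1]+H_1(R)$
occurs.

\section{Branched covers of surfaces}\label{surfaces}

A {\em simple cover} is a smooth map of oriented surfaces given locally by $z\mapsto z$ or
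$z\mapsto z^2$ in oriented coordinates. Distinct critical points may have the same value. A
{\em deformation} is a smooth path of simple covers, with these coordinates varying smoothly.
We smooth corners without comment.

\subsection{Covers of the disk}

The next lemma is a relative form of classical results of Clebsch, Hurwitz, Hilden
\cite{Hilden} and Berstein--Edmonds \cite{BE}. We need arbitrary boundary data, so we give a
proof. The important point is that the bounds do not depend on the genus.

\begin{lemma}[Hurwitz]\label{hurwitz}
Let $S$ be a compact connected oriented surface with nonempty boundary. Let $\beta$ be the
germ along $\partial S$ of an orientation-preserving immersion to the unit disk $\D$,
restricting to a degree $d$ covering $\partial S\to\partial\D$.
\begin{enumerate}
\item If $d\ge 2$ or $S$ is planar, then $\beta$ extends to a simple cover $S\to\D$.
\item If $d\ge 3$ or $S$ is planar, then any two extensions are joined by a deformation
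fixed near $\partial S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the $d$ points of $\beta^{-1}(1)$ {\em marks}, and the intervals of $\partial S$ between
them {\em sides}. The germs with given marks form a contractible space, so by isotopy
extension it makes no difference if we fix only the marks. Every cover has $n=d-\chi(S)$
critical points, whose values we may assume distinct. We induct on $n$. If $n=0$ then $S$ is
a disk, the covers are diffeomorphisms, and the lemma is clear. So let $n>0$.

By an {\em arc} we mean a properly embedded arc with ends on different sides. Cutting along
an arc $\alpha$ gives a surface $S_\alpha$ with a mark on every boundary component. Given a
cover, join a critical value to $\partial\D-1$ by an embedded path $\tau$ avoiding the other
critical values. The two lifts of $\tau$ at the critical point form an arc $\alpha$, called a
{\em vanishing arc}, and deleting a neighborhood of $\tau$ from $\D$ leaves a cover of
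$S_\alpha$. This can be reversed. The two copies of $\alpha$ lie on different sides of
$S_\alpha$, so any cover of $S_\alpha$ can be deformed to send them to the same interval of
$\partial\D$. Attaching a half-disk with one critical value along this interval gives a cover
of $S$ with vanishing arc $\alpha$.

Call an arc {\em good} if it is nonseparating, or if $S$ is planar. Under either hypothesis
of the lemma good arcs exist, and for good $\alpha$ the components of $S_\alpha$ satisfy the
same hypothesis with smaller $n$. This proves (1). In (2) it shows that exactly one
deformation class $b(\alpha)$ contains covers with vanishing arc $\alpha$. Every cover has a
good vanishing arc: it has $n$ disjoint vanishing arcs cutting $S$ into disks, and these
cannot all separate unless $S$ is a disk. So it remains to show that $b$ is constant.

Call two disjoint arcs {\em compatible} unless they join the same two sides and occur on them
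in opposite orders. For compatible $\alpha,\alpha'$ we can choose $\beta$ to send the ends of
$\alpha$ to one point and the ends of $\alpha'$ to another. A cover of
$S_{\alpha\cup\alpha'}$ then gives, by attaching two half-disks, a cover of $S$ for which
both arcs are vanishing. By (1),
\begin{quote}
$b(\alpha)=b(\alpha')$ if $\alpha,\alpha'$ are compatible, and either $S$ is planar or
$\alpha\cup\alpha'$ is nonseparating.
\end{quote}

Suppose $S$ is planar. If $d=2$ then either $S$ is a disk, with one isotopy class of arc, or
$S$ is an annulus, where the classes are indexed by $\Z$ and consecutive ones have compatible
representatives. Let $d\ge 3$. If disjoint arcs from $s_1$ to $s_2$ are not compatible, join
a third side to $s_1$ in their complement; the new arc is compatible with both. So $b$ agrees
on disjoint arcs. If $\alpha$ and $\alpha'$ cross, follow $\alpha'$ from one end until it
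first meets $\alpha$, and then run beside $\alpha$ to an end on a side other than the
starting one. This arc is disjoint from $\alpha$, and crosses $\alpha'$ fewer times than
$\alpha$ does. By induction on the number of crossings, $b$ is constant.

Suppose $S$ has genus $\gamma\ge 1$, and $d\ge 3$. Harer (\cite{Harer}, Thm.~1.4; see also
\cite{Wahl}, \S~4) proved that the complex of nonseparating systems of arcs joining two given
boundary points is $(2\gamma-2)$-connected; we only need that it is connected. Thus any two
good arcs from a side $s_1$ to a side $s_2$ are joined by a sequence of such arcs, in which
consecutive terms $\alpha,\alpha'$ are disjoint and have nonseparating union. If these are
not compatible, then $S_{\alpha\cup\alpha'}$ has a boundary component without marks, made of
$\alpha$, $\alpha'$ and the pieces of $s_1,s_2$ between them. Join this piece of $s_1$ to a
third side by an arc in $S_{\alpha\cup\alpha'}$. The new arc connects different boundary
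components, so it does not separate, and it is compatible with both $\alpha$ and $\alpha'$.
Hence $b(\alpha)=b(\alpha')$, and $b$ depends only on the pair of sides.

Finally let $\alpha$ be a good arc from $s_1$ to $s_2$, and let $s_3$ be a third side. Either
$S_\alpha$ has positive genus, or the two pieces of $s_1$ lie on different components of
$\partial S_\alpha$. In both cases $S_\alpha$ contains a nonseparating arc from $s_1$ to
$s_3$. So $b$ does not depend on the pair of sides.
\end{proof}

When the number of poles does not matter, extension is much easier.

\begin{lemma}[Extension]\label{extend}
The germ of a simple cover to $S^2$ along a compact subset of a compact surface extends to a
simple cover of the whole surface, with no new critical points over $\infty$.
\end{lemma}

\begin{proof}
Take a subsurface neighborhood of the compact set with no critical points on its boundary,
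and build the rest of the surface from handles. Extend as an immersion over the 0-handles and
1-handles. On a 2-handle, choose a complex structure making the given immersion holomorphic
near the boundary, and identify the interior with a plane domain. By Runge's theorem the
immersion can be $C^1$ approximated, on a thin annulus near the boundary, by a rational
function. We may take this function to have simple critical points with finite values.
Interpolate between the two maps on the annulus.
\end{proof}

\subsection{Removing poles}\label{handles}

Let $L$ be a connected oriented surface without boundary. A simple cover $u:L\to S^2$ is
{\em tame} if its critical values lie in a finite set $\{v_1,\dots,v_m\}\subset\C$, and every
point of $S^2$ has a disk neighborhood whose preimage is a union of disks, each covering it
with degree $1$ or $2$.

Decompose $S^2$ into a disk $E$, disjoint disks $A_j\ni v_j$ each attached to $E$ along an
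arc, and a remaining disk $E_\infty\ni\infty$. The components of $u^{-1}(E)$ are the
{\em 0-handles} of $L$, and those of $u^{-1}(E_\infty)$ are the {\em 2-handles}. A degree $2$
component of $u^{-1}(A_j)$ is a {\em 1-handle}, and joins two distinct 0-handles. A degree
$1$ component is counted as part of the 0-handle it is attached to.

The preimages of a fixed point of $E\cap E_\infty$ match the 0-handles with the 2-handles,
and so with the poles. The {\em graph} of $u$ has the poles as vertices and the 1-handles as
edges. It is connected, and its edges are given by the monodromy involutions
$\sigma_1,\dots,\sigma_m$.

For a finite connected set $\Pi$ of vertices, let $N(\Pi)$ be the union of the 0-handles of
$\Pi$, the 1-handles joining two of them, and the 2-handles attached only to these. Disjoint
sets $\Pi$ have disjoint $N(\Pi)$. A vertex is {\em deep} in $\Pi$ if the ball of radius $m$
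about it lies in $\Pi$. A 2-handle runs over at most $m$ 1-handles, so $N(\Pi)$ contains the
2-handle of each deep vertex.

The following deformation is called {\em gathering} $\Pi$. Enlarge each $A_j$ slightly into
$E$, and fix an isotopy supported in the interior of the enlarged disk that carries $v_j$
into $E$. Postcompose $u$ with this isotopy on each (enlarged) 1-handle of $N(\Pi)$ over
$A_j$. Afterwards one component $S$ of the preimage of $E$ covers $E$ with degree $|\Pi|$.
Each 2-handle of $N(\Pi)$ lies in a {\em cap}: a disk, bounded by a component of
$\partial S$, which maps diffeomorphically to the closure of $S^2-E$. The union $N'$ of $S$
and the caps lies in $N(\Pi)$, and differs from it only in the handles that meet
$\partial N(\Pi)$.

\begin{lemma}[Removal]\label{remove}
If $L$ is noncompact, then $u$ can be changed in the interior of $N(\Pi)$ to a simple cover
whose poles are those of $u$, with the deep vertices of $\Pi$ omitted.
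\end{lemma}

\begin{proof}
Assume there is a deep vertex. The graph is infinite, so $m\ge 2$, and a shortest path from
this vertex out of $\Pi$ passes through at least $m$ vertices of $\Pi$ that are not deep.
Gather $\Pi$, and add to $S$ the caps of the deep vertices. The boundary of the resulting
surface covers $\partial E$ with degree equal to the number of vertices of $\Pi$ that are not
deep. By Lemma~\ref{hurwitz}(1) we can map the whole of this surface to $E$.
\end{proof}

\begin{lemma}[Deformation]\label{deform}
Let $u_0,u_1:L\to S^2$ be tame covers with the same poles, which agree near the poles and
outside a compact set. Suppose that $L$ is noncompact, or $L$ is a sphere, or the degree is
at least $3$. Then $u_0$ and $u_1$ are joined by a compactly supported deformation which is
fixed near the poles and creates no new ones.
\end{lemma}

\begin{proof}
Use one decomposition of $S^2$ for both maps. The maps agree on all but finitely many
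handles. If $L$ is closed, let $\Pi$ consist of all the poles. Otherwise choose $\Pi$ with
$|\Pi|\ge 3$, so large that the exceptional handles lie in $N(\Pi)$ and are disjoint from the
handles meeting $\partial N(\Pi)$. Gather $\Pi$ for both maps. They give the same surface
$N'$, and still agree outside it and near its boundary.

The two systems of caps are disjoint disks about the same poles, and the maps agree near
these poles. By uniqueness of tubular neighborhoods, precomposing one map with an isotopy of
$N'$, fixed near the poles and the boundary, makes the maps agree near the caps as well. What
is left is two covers of $E$ of degree $|\Pi|$ by the same surface $S$, with the same boundary
germ. Apply Lemma~\ref{hurwitz}(2).
\end{proof}

\section{Comparison for interval systems}\label{dynamics}

An {\em interval system} is a compact totally disconnected set $Z\subset\R$, together with
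$k$ increasing homeomorphisms between clopen intervals of $Z$, closed under inverses. These
are the {\em generators}. A {\em word} is a composition of generators; its domain is a clopen
interval. The generators make $Z$ into a graph of valence at most $k$, whose components are
the {\em orbits}. An {\em invariant measure} is an invariant Borel probability measure on
$Z$. Let $K$ be the closure of the union of the supports of all invariant measures. It is
invariant, contains every finite orbit, and may be empty.

\begin{proposition}[Comparison]\label{comparison}
Let $g,h:Z\to\Z_{\ge0}$ be continuous. Suppose that the support of $h$ meets every orbit, and
that $\int g\,d\mu<\int h\,d\mu$ for every invariant measure $\mu$. Then there are finitely
many clopen sets $U_i$, and words $w_i$ defined on them, with
$$g=\sum 1_{U_i}\qquad\text{and}\qquad \sum 1_{w_iU_i}\le h.$$
\end{proposition}

For actions of groups of subexponential growth on the Cantor set, the corresponding property
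is a theorem of Downarowicz--Zhang \cite{DZ}. Here the growth can be exponential, and we use
the order instead. We treat $K$ and its complement separately.

\subsection{Tiling}

The first lemma combines the polynomial growth found by Plante \cite{Plante} with the
ball-growing procedure of Awerbuch \cite{Awerbuch}.

\begin{lemma}[Tiling]\label{tiling}
For every $\eta>0$ there is a partition of $K$ into finite connected sets, called {\em tiles},
each belonging to one of finitely many numbered {\em stages}, such that:
\begin{enumerate}
\item adjacent tiles belong to different stages, and a tile $\Pi$ has at most $\eta|\Pi|$
edges to tiles of later stages; and
\item the tiles form finitely many {\em towers}. A tower is a family of tiles
$\{w_1b,\dots,w_nb\}$, $b\in B$, of one stage and with one pattern of edges, where $B$ is
clopen in $K$, the $w_i$ are words, $w_1$ is the identity, and the sets $w_iB$ are disjoint.
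\end{enumerate}
Moreover, a word that fixes one point of $K$ fixes all points of $K$ in its domain.
\end{lemma}

\begin{proof}
Assume $K$ is nonempty. A countable convex combination gives an invariant measure $\nu$ with
support $K$. Put $t(x)=\nu\{y:y<x\}$. No three points of $K$ have the same value of $t$, and
each generator changes $t$ by a constant. So a ball of radius $n$ in $K$ has at most
$2(2n+1)^k$ points.

A word $w$ fixing $x\in K$ preserves $t$. If it moved some $y\in K$, then one of $w^{\pm1}$
would move $y$ towards $x$, and iterating would give infinitely many points of $K$ with the
same $t$. This proves the last assertion. It follows that the ball of any given radius about
a point of $K$, labeled by generators, is locally constant on $K$.

Put $\epsilon=\eta/k$, and choose $n$ with $2(2n+1)^k<(1+\epsilon)^n$. Near any point of $K$,
a word of length at most $2n$ is undefined, or is the identity on $K$, or moves a
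neighborhood off itself. So we can partition $K$ into clopen sets $B_1,\dots,B_l$ such that
distinct points of the same $B_i$ are at distance more than $2n$.

At stage $i$, delete from the graph the tiles already made. For each remaining $b\in B_i$,
take the least $r$ for which the ball of radius $r+1$ about $b$ in the remaining graph is at
most $1+\epsilon$ times as big as the ball of radius $r$. Make the latter ball a tile. By the
choice of $n$ we have $r<n$, so the tiles of one stage are disjoint and nonadjacent. A new
tile $\Pi$ has at most $\epsilon|\Pi|$ remaining neighbors, which gives (1). All the choices
are locally constant, which gives (2).
\end{proof}

\subsection{Shrinking}

A point of $Z$ is {\em shrinkable} if it has a neighborhood $I$ such that $w_nI$ converges to
a point, for some sequence of words $w_n$ defined on $I$. The set of shrinkable points is
open and invariant. The last case of the next proof is in the spirit of Sacksteder
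\cite{Sacksteder}.

\begin{lemma}[Shrinking]\label{shrinking}
Every point $x\in Z-K$ is shrinkable.
\end{lemma}

\begin{proof}
Choose a minimal set $\Lambda$ in the orbit closure of $x$. If $x\notin\Lambda$, then the
orbit of $x$ accumulates on a point $y\in\Lambda$, say from the right, and hence accumulates
from the right on every point of the orbit of $y$.

\medskip

{\bf Case 1: $\Lambda$ is finite.} Then $\Lambda\subset K$, so $x\notin\Lambda$. For each
$z\in\Lambda$ choose a word $w_z$ taking $y$ to $z$. Consider the finitely many words
$w_{\sigma z}^{-1}\sigma w_z$, where $\sigma$ is a generator defined at $z$. They fix $y$,
are closed under inverses, and are defined on some interval $[y,y_0]$ with $y_0>y$. Take
$y_0$ so close to $y$ that each generator is defined on all or none of each $w_z[y,y_0]$.

If $y'\in(y,y_0]$ is a common fixed point of these words, then $\bigcup_z w_z[y,y']$ is
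invariant, and so contains $x$. Since $x\notin\Lambda$, such points $y'$ do not accumulate on
$y$, and we may assume there are none. Starting from $y_0$, repeatedly apply whichever of the
words moves the current point furthest to the left. The limit is a common fixed point, so it
is $y$. Thus every point of $(y,y_0)$ is shrinkable, and the orbit of $x$ meets this
interval.

\medskip

{\bf Case 2: $\Lambda$ is infinite and $x\notin\Lambda$.} For $p\in\Lambda$, let $J_p$ be the
largest interval with least element $p$ that contains no other point of $\Lambda$. These
intervals are disjoint. Outside a finite set $W$ of points $p$, every generator $\sigma$
defined at $p$ is defined on all of $J_p$, and maps it into $J_{\sigma p}$. Call $p$
{\em ordinary} if it lies in an infinite component of the graph on $\Lambda-W$. All orbits in
$\Lambda$ are infinite, so all but finitely many points of $\Lambda$ are ordinary.

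If $p$ is ordinary, then $J_p$ has infinitely many disjoint images, and a subsequence of them
converges to a point. So every point of the open set $J_p-p$ is shrinkable. Moving $y$ in its
orbit, we may assume that it is ordinary. Then every point of $Z-\Lambda$ just to the right
of $y$ lies in such a set $J_p-p$. Hence $x$ is shrinkable.

\medskip

{\bf Case 3: $x\in\Lambda$.} Then $\Lambda$ is disjoint from $K$, hence infinite and perfect.
Suppose $x$ is not shrinkable. By minimality no point of $\Lambda$ is. We shall construct an
invariant measure on $\Lambda$, which is a contradiction.

Let $\rho$ be any nonatomic probability measure with support $\Lambda$. For an interval $J$,
let $\ell(J)$ be the supremum of $\rho(wJ)$ over the words defined on $J$. We claim that
$\ell(J)\to0$ uniformly as $\rho(J)\to0$. Otherwise, after passing to a subsequence, we find
$J_n$ and $w_n$ with $\rho(J_n)\to0$ such that every $w_nJ_n$ contains a fixed interval of
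positive $\rho$-measure. Choose points $x_1<\dots<x_5$ of $\Lambda$ in this interval, and
arrange that $w_n^{-1}x_i\to y_i\in\Lambda$. We have $\rho((y_1,y_5))=0$, so $y_3$ equals
$y_1$ or $y_5$. Then $x_2$ or $x_4$ is shrinkable. This proves the claim.

For a clopen interval $J$, let $n_\epsilon(J)$ be the largest number of disjoint subintervals
of $J$ with $\ell\ge\epsilon$. It is finite by the claim. It is preserved by generators
defined on $J$, is additive over two adjacent intervals up to an error of $1$, and vanishes
if $J$ misses $\Lambda$. Since $\ell\ge\rho$, we have $n_\epsilon(Z)\to\infty$ as
$\epsilon\to0$. A limit of $n_\epsilon(\cdot)/n_\epsilon(Z)$ is therefore finitely additive on
clopen intervals, and extends to an invariant measure supported on $\Lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{comparison}}

Think of $g$ as counting chips and $h$ as counting slots. We must move the chips to distinct
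slots.

We begin on $K$. For a generator $\sigma$, and a continuous real function $c$ on the part of
$K$ where $\sigma$ is defined, form $c-c\circ\sigma^{-1}$, extending both terms by zero. By
the Hahn--Banach theorem, some sum of such functions can be added to $h-g$ to make it
strictly positive on $K$. For otherwise a separating functional would be an invariant measure
with $\int(h-g)\,d\mu\le0$. Hence there are $\delta>0$ and a positive integer $C$ such that
every finite set $\Pi\subset K$, with $e$ edges leaving it, satisfies
$$\sum_\Pi (h-g)\ge\delta|\Pi|-Ce.$$
Apply Lemma~\ref{tiling} with $2C\eta<\delta$. If a tile $\Pi$ has $e_+$ edges to later tiles
and $e_-$ edges to earlier ones, then $e_+\le\eta|\Pi|$, and so
$$\sum_\Pi g+Ce_+<\sum_\Pi h+Ce_-.$$

Now process the tiles from the last stage to the first. Each tile receives at most $C$ chips
along each edge from a later tile, fills what slots it can, and passes on its surplus, at
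most $C$ chips along each edge to an earlier tile. The inequality says that this is possible,
and that a slot stays empty in every tile with $e_-=0$. Every orbit in $K$ contains such a
tile. After subdividing the towers, we can make the same moves throughout each tower.

These moves extend to place all the chips near $K$ in distinct slots. We leave the other
chips unplaced for now. The union $W$ of the orbits containing an empty slot is an open
neighborhood of $K$. By restricting the moves to a smaller clopen neighborhood of $K$, which
only empties slots, we arrange that all filled slots lie in $W$. Since the support of $h$
meets every orbit, so does the clopen set $V$ of points with an empty slot.

The unplaced chips lie on a compact subset of $Z-K$. By Lemma~\ref{shrinking} they can be
divided into finitely many batches, each consisting of one chip on every point of a clopen
set $I\subset Z-K$ whose images $w_nI$ converge to a point $y$. We claim that $I$ has two
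disjoint images in $V$. Applying a further word, we may assume $y\in V$. If $y\in K$, then
the compact sets $w_nI$ miss $y$, and the claim follows. If $y\notin K$, then its orbit is
infinite. By compactness every point is within a bounded distance of $V$, so this orbit meets
$V$ in two points, and $I$ has images arbitrarily close to each.

Put the batch on one of the two images. Because of the other, the empty slots still meet
every orbit. Repeat for each batch. \qed

\section{Proofs of the theorems}\label{proofs}

\subsection{Step covers}

Fix a smooth flow positively transverse to $\F$, tangent to $Y$ in the case of
Theorem~\ref{poles}. We call its flow lines {\em vertical}. The leaves without holonomy are
dense \cite{EMT}. Choose countably many of them whose union meets every open vertical arc,
and call them {\em split leaves}.

Let $\hat M$ be obtained from $M$ by replacing each split leaf $L$ with a lower copy $L^-$
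and an upper copy $L^+$. A vertical arc with ends on split leaves gives an ordered Cantor set
$J\subset\hat M$, in which we keep only the inner copy of each end. We call $J$ a
{\em vertical interval}, and also regard it as an oriented 1-chain in $M$. The space $\hat M$
is a compact lamination, covered by {\em boxes} $D\times J$ with $D$ a disk in a leaf. To
{\em slide} a vertical interval is to move it by holonomy along a continuous family of
leafwise paths.

A {\em step cover} is a map $\psi:\hat M\to S^2$ given near each point, in a box, by
$\psi(p,t)=u(p)$, where $u$ is a simple cover with no critical point over $\infty$. Finitely
many such boxes cover $\hat M$, and this has three consequences.
\begin{enumerate}
\item The restrictions of $\psi$ to the leaves are tame, with critical values in one finite
set $\{v_1,\dots,v_m\}$.
\item The set $P$ of poles is a finite disjoint union of vertical intervals, and each
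involution $\sigma_j$ is piecewise a slide. So $P$ is an interval system, whose orbits are
the graphs of \S~\ref{handles}. Every vertical interval can be cut into finitely many pieces
which slide into $P$.
\item The maps $\psi|L^-$ and $\psi|L^+$ agree except on finitely many split leaves, and on
these they agree outside a compact set. We say that $\psi$ {\em jumps} on these leaves.
\end{enumerate}

We use three operations on step covers.

\medskip

{\bf Extending.} The germ of a step cover along a compact set $C\subset\hat M$ extends to a
step cover. It suffices to extend over one box $D\times J$ at a time, working in a slightly
wider box. For each $t\in J$, apply Lemma~\ref{extend} to the plaque at height $t$. The same
extension serves for all nearby heights, since the given germ is locally independent of $t$.
Partition $J$ into finitely many clopen intervals, on each of which one extension serves.

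\medskip

{\bf Adding poles.} We can add poles along a piecewise slide of any vertical interval. Cut it
into pieces, and slide each a little, into a box where $\psi$ embeds the plaques in $\C$.
There replace the embedding $z$ by $z+\epsilon/(z-z_0)$, cut off near the boundary. This is
the plumbing of \cite{Calegari}.

\medskip

{\bf Filling in.} Suppose that on each split leaf $L$ we are given a compactly supported
deformation from $\psi|L^-$ to $\psi|L^+$, constant for all but finitely many $L$. As $L$ has
no holonomy, a compact subsurface containing the support has a thin product neighborhood, on
whose lower and upper halves $\psi$ is given by $\psi|L^-$ and $\psi|L^+$. Take these
neighborhoods disjoint, and run each deformation in the vertical direction. The result is a
generic leafwise branched cover of $M$, which is smooth if $\F$ is.

\subsection{Closed leaves}\label{closed}

Until \S~\ref{fibrations} we assume that $\F$ is not a fibration. The union $\CL$ of the
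closed leaves is compact, by Haefliger \cite{Haefliger}. We use the same letter for its
preimage in $\hat M$.

There are finitely many disjoint products $Q_i=R_i\times[0,1]$, with vertical second factor
and with $R_i$ a closed leaf, whose interiors cover $\CL$. Indeed, the closed leaves near a
given one are graphs over it. Since $\F$ is not a fibration, each component of $\CL$ is
therefore a leaf or an interval of leaves, and has a product neighborhood meeting $\CL$ in a
clopen, linearly ordered family of leaves. Cover $\CL$ by finitely many such families, cut
them into disjoint clopen convex subfamilies, and slightly thicken the region between the
extreme leaves of each.

Given any $d_i\ge2$ points of $R_i$, there is a simple cover $R_i\to S^2$ with exactly these
points as simple poles: apply Lemma~\ref{hurwitz}(1) to the complement of disks about them.
Pull it back vertically to a neighborhood of $Q_i$, and extend. This gives a step cover
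$\psi_0$ that does not jump in the $Q_i$. We shall never change it near $\CL$. Let $P$ be its
set of poles.

\subsection{Thinning out the poles}

A clopen set $Z\subset P$ is itself an interval system, whose edges are the edges of $P$ with
both ends in $Z$. Its invariant measures need not be invariant for $P$.

\begin{proposition}[Thinning]\label{thinning}
Let $g_0:P\to\Z$ be continuous and vanish on $P\cap\CL$. Suppose $\int(1+g_0)\,d\mu>0$ for
every invariant measure of $P$ with $\mu(P\cap\CL)=0$. Then there are a clopen set
$Z\subset P-\CL$ containing the support of $g_0$ and all its neighbors, a continuous function
$g:Z\to\Z_{\ge0}$, and a step cover $\psi_1$ equal to $\psi_0$ near $\CL$, such that:
\begin{enumerate}
\item the poles of $\psi_1$ consist of $P-Z$, together with intervals that slide into $Z$ and
cover it with multiplicity $g$; and
\item $\int g\,d\mu<\int(1+g_0)\,d\mu$ for every invariant measure $\mu$ of $Z$.
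\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z_r$ be the set of points of $P$ within distance $r$ of the support of $g_0$. These sets
are clopen and disjoint from $\CL$. We claim that for some $r$, every invariant measure of
$Z_{r+m}$ satisfies
\begin{equation}\label{window}
\int g_0\,d\mu+\mu(Z_r)>0.
\end{equation}
Otherwise there is a counterexample $\mu_r$ for each $r$. Every orbit of $Z_{r+m}$ meets
$Z_0$, so we can rescale to have $\mu_r(Z_0)=1$. Then $\mu_r(Z_r)\le\max|g_0|$. So a
subsequence converges on every $Z_s$ to a nonzero finite measure $\mu$ on $\bigcup Z_s$. This
measure is invariant for $P$, gives no mass to $\CL$, and has $\int(1+g_0)\,d\mu\le0$,
contrary to hypothesis.

Fix such an $r$, and put $Z=Z_{r+m}$. By compactness the left side of \eqref{window} is at
least some $\delta>0$ for all invariant measures of $Z$. Tile the set $K$ of the system $Z$
by Lemma~\ref{tiling}. The endpoints of edges joining different tiles have measure at most
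$2\eta$. The ball of radius $m$ in $P$ about a point of $K\cap Z_r$ lies in $Z$, so the point
is deep in its tile unless it is within distance $m$ of such an endpoint. Since balls of
radius $m$ have bounded size, for small enough $\eta$ we get
\begin{equation}\label{deep}
\mu(\text{deep points})>\mu(Z_r)-\delta\ge-\int g_0\,d\mu
\end{equation}
for every invariant measure of $Z$.

After subdividing the towers, the surfaces $N(\Pi)$ in a tower are vertical translates of one
surface $N$, and $\psi_0$ is the same on all of them. They fill out an embedded product
$N\times B$, and different towers give disjoint products. Here loops in $N$ may have holonomy
in $\hat M$; but they are given by words of the system $Z$, so they fix $B$ pointwise, by the
last assertion of Lemma~\ref{tiling}. Apply Lemma~\ref{remove} to get a new simple cover of
$N$, equal to the old one outside a compact set $N_0$ in the interior of $N$. Pulling it back
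vertically gives the germ of a step cover along $N\times B$.

Cover $N_0\times B$ by finitely many open boxes, with plaques parallel to disks in the
interior of $N$. The poles of $\psi_0$ in $N\times B$ lie in $Z$, so we can take the boxes
thin enough to miss $P-Z$, as well as $\CL$ and the other towers. Each box slides to an
interval of $Z$ about a point of $B$, along a path in $N$ continued to the corresponding
pole. As $B$ is open in $K$, we can also take the boxes so thin that only points of
$N\times B$ slide into $K$. Let $\Omega$ be the union of these boxes, over all towers.

Use the new germs along the products $N\times B$, and $\psi_0$ along $\hat M-\Omega$. These
germs agree where the sets meet, so they extend to a step cover $\psi_1$. Its poles include
$P-Z$, and omit the deep points of $K$. Leave in place those poles that belong to $P$. The
others lie in $\Omega$, outside the products $N\times B$, so they slide into $Z-K$. This
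defines $g$, and proves (1). On $K$ we have $g\le1$, with $g=0$ at deep points. So (2)
follows from \eqref{deep}.
\end{proof}

\subsection{Prescribed poles}\label{proof_poles}

We prove Theorem~\ref{poles}. In \S~\ref{closed}, put the poles on $R_i$ at $Y\cap R_i$, so
that $P$ agrees with $Y$ in each $Q_i$. Leave $Y\cap P$ in place, and slide the rest of $Y$
piecewise into $P$. Write $1+g_0\ge0$ for the resulting multiplicity. Then $g_0$ vanishes on
$P\cap\CL$, and the support of $1+g_0$ meets every orbit of $P$. So
Proposition~\ref{thinning} applies.

The support of $1+g_0$ also meets every orbit of $Z$. For such an orbit either contains a
point where $g_0=0$, or lies in the support of $g_0$, in which case it is a whole orbit of
$P$. Apply Proposition~\ref{comparison} to $g$ and $h=1+g_0$, and add poles for the slots
left empty. We obtain a step cover whose poles can be cut into finitely many intervals that
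slide bijectively onto $Y$, with those near $\CL$ staying fixed.

Next we carry out these slides. Break each into at least two short slides, each within a box
disjoint from $\CL$. Put the intermediate positions on generic flow lines, so that they are
disjoint from each other and from all initial and final positions. Perform the short slides
one at a time, postponing all the final ones to the end, so that the target is always vacant.
To slide poles from $p\times J$ to $p'\times J$ in a box $D\times J$, precompose with a
diffeomorphism supported in the interior of $D$. It can be chosen to fix the finitely many
other points of $D$ over which there are poles.

We now have a step cover $\psi$ with pole set $Y$, which jumps only on noncompact leaves. On
such a leaf $L$, the maps $\psi|L^\pm$ have the same poles. A compactly supported isotopy
fixing the poles makes them agree near the poles, and Lemma~\ref{deform} completes a
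deformation from one to the other. Filling in gives a generic leafwise branched cover with
simple poles exactly along $Y$.

It remains to correct the framing. No component of $Y$ lies in $\bigcup Q_i$, so each meets a
noncompact split leaf $L$, at a pole $p$ say. Before filling in, insert the following loop at
$\psi|L^-$. Rotate a small disk about $p$ through $2\pi n$, by an isotopy supported in a
slightly larger disk, and then return to $\psi|L^-$ by Lemma~\ref{deform}. This keeps the
poles fixed, and changes the framing of that one component by $n$ twists.

\subsection{Homotopy classes}\label{proof_homotopy}

We prove that the conditions of Theorem~\ref{homotopy}(1) are sufficient. Call two 1-chains
{\em equivalent} if their difference is homologous to a sum of paths in noncompact split
leaves. Sliding an interval disjoint from $\CL$ does not change its equivalence class. We
regard a continuous integer function on $P$ as a vertical 1-chain, and $a$ as a cycle.

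In \S~\ref{closed}, take $d_i=a\cdot R_i$. The chain $a-P$ has its boundary outside the
$Q_i$, and has zero intersection number with each $R_i$. So it is homologous to a chain
disjoint from the $Q_i$. Homotop this chain to a staircase in $M-\CL$, made of vertical
intervals and paths in split leaves, and slide the vertical intervals into $P$. This shows
that $a$ is equivalent to $1+g_0$, for some continuous $g_0:P\to\Z$ vanishing on $P\cap\CL$.

An invariant measure $\mu$ of $P$ that gives no mass to $\CL$ has no atoms, since the
remaining orbits are infinite. It defines an invariant transverse measure for $\F$, and
$$\int(1+g_0)\,d\mu=a\cdot\mu>0.$$
So Proposition~\ref{thinning} applies. Choose a constant $n\ge0$ making $1+g_0+n$ positive,
and apply Proposition~\ref{comparison} on $Z$ to $g+n$ and $1+g_0+n$. It shows that $1+g_0-g$
is equivalent to a nonnegative function on $Z$. Adding poles to $\psi_1$ accordingly, we get
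a step cover $\psi$ whose poles are equivalent to $a$.

This means that $a$ is represented by the poles of $\psi$ plus a finite sum of 1-chains
$\lambda_L$ in noncompact split leaves $L$. Since the total is a cycle, $\partial\lambda_L$
is the difference between the poles of $\psi|L^+$ and those of $\psi|L^-$. On each leaf where
$\psi$ jumps or $\lambda_L\ne0$, choose a compactly supported isotopy carrying the poles of
$\psi|L^-$ to those of $\psi|L^+$, and matching the germs there. By dragging a pole around
loops, we can arrange that the sum of the paths traced by the poles is homologous to
$\lambda_L$. Complete each isotopy to a deformation by Lemma~\ref{deform}, and fill in.

The result $\phi$ has simple poles, and $\phi^{-1}(\infty)$ represents $a$. As in
\S~\ref{proof_poles}, we can add any number of twists to the framing of this fiber. By
Pontryagin's theorem, some number of twists makes $\phi$ homotopic to $f$.

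\subsection{Fibrations}\label{fibrations}

Finally let $\F$ be a fibration, and let $R$ be a split fiber. Put $d=a\cdot R$ for
Theorem~\ref{homotopy}, and $d=|Y\cap R|$ for Theorem~\ref{poles}. The double covers in
Theorem~\ref{homotopy}(2) are leafwise branched covers already. So we may assume that
$d\ge3$, or that $R$ is a sphere and $d\ge1$.

By Lemma~\ref{hurwitz}(1) there is a simple cover $R\to S^2$ with any $d$ prescribed simple
poles; for Theorem~\ref{poles} take these to be $Y\cap R$. Pull it back along the flow to $M$
cut open along $R$. This is a step cover that jumps only on $R$, where Lemma~\ref{deform}
applies. For Theorem~\ref{poles} its pole set $P$ is $Y$, and we fill in and correct the
framing as in \S~\ref{proof_poles}. For Theorem~\ref{homotopy}, the chain $a-P$ is homologous
to a chain in $R$, and we finish as in \S~\ref{proof_homotopy}. This completes the proofs of
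both theorems. \qed

\section{Euler classes}\label{euler}

Let $e\in H_1(M;\Z)$ be Poincar\'e dual to the Euler class of $T\F$, and write
$\chi(\mu)=e\cdot\mu$. If $X$ is the branch locus of a generic leafwise branched cover
$\phi$, then
$$[X]+e=2a(\phi),$$
and $e$ is divisible by $2$ (\cite{Calegari}, Thm.~4.1 and \S~5.1). A class is
{\em realizable} if it equals $[X]$ for some such $\phi$. Calegari observed that the
following three conditions are necessary. They turn out to be sufficient.

\begin{corollary}[Branch loci]
If $\F$ is not a fibration, a class $x\in H_1(M;\Z)$ is realizable if and only if
\begin{enumerate}
\item $x$ is divisible by $2$;
\item $x\cdot\mu+\chi(\mu)>0$ for every invariant transverse measure $\mu$; and
\item $x\cdot R+\chi(R)\ge4$ for every closed leaf $R$.
\end{enumerate}
If $\F$ is a fibration with fiber $R$, every class $x$ divisible by $2$ with
$x\cdot R+\chi(R)\ge6$ is realizable.
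\end{corollary}

\begin{proof}
Write $x+e=2a$, and apply Theorem~\ref{homotopy}.
\end{proof}

In \cite{Calegari}, \S~5.4, Calegari asks for the lexicographically least pair
$(\beta,\alpha)$ for which $\alpha[Y]-\beta e$ is realizable, where $Y$ is a total
transversal. He obtains $(13,12)$ for all $(M,\F,Y)$, and sketches a construction giving
$(5,8)$.

\begin{corollary}[Optimal constants]
For every total transversal $Y$, the class $6[Y]-e$ is realizable. So is $4[Y]-e$ if $\F$ is
not a fibration, and $2[Y]-e$ if $\F$ has no closed leaf. Among pairs $(\beta,\alpha)$ that
work for all $(M,\F,Y)$, the least is $(1,6)$.
\end{corollary}

\begin{proof}
For the first three statements, take $a=3[Y]$, $2[Y]$ and $[Y]$ in Theorem~\ref{homotopy}.
For the last, let $Y$ be a section of a surface bundle with fiber of genus $\gamma$. If a map
realizing $\alpha[Y]-\beta e$ has degree $d$ on the fibers, then
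$$\alpha+\beta(2\gamma-2)=2d+2\gamma-2.$$
Letting $\gamma\to\infty$ shows that $\beta\ge1$. If $\beta=1$ then $\alpha=2d$, and by
\S~\ref{examples} there are bundles for which $d$ must be at least $3$.
\end{proof}

\end{document}
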